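\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Sx}{\mathbb S}
\newcommand{\Nz}{\mathbb N_0}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}

\title{A short proof of well-posedness for\\ Muller's ratchet with compensatory mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muller's ratchet with compensatory mutations is an infinite system of stochastic differential equations with an unbounded selection term. Pfaffelhuber, Staab and Wakolbinger proved that it has a unique weak solution if the initial type distribution has an exponential moment. Their proof transforms the neutral Fleming--Viot process by a change of measure. We give a proof that uses neither the neutral process nor a change of measure, and that needs only a first moment. If $d_n$ is the total variation distance between the laws of a sample of size $n$ under two solutions, then $\sum_n d_n/n$ is bounded by a telescoping sum. Since $d_n$ is nondecreasing in $n$, it must vanish. The argument also covers the infinite population limit, whose explicit solution we recover from a generating function.
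\end{abstract}

\section{Introduction and outline}

This note concerns the system
\begin{equation}\tag{$*$}\label{sde}
\begin{aligned}
dX_k={}&\Bigl(\alpha\sum_{\ell=0}^\infty(\ell-k)X_\ell X_k+\lambda(X_{k-1}-X_k)
+\gamma\bigl((k+1)X_{k+1}-kX_k\bigr)\Bigr)dt\\
&+\sum_{\ell\ne k}\sqrt{\tfrac1N X_kX_\ell}\;dW_{k\ell},\qquad k\in\Nz,
\end{aligned}
\end{equation}
for a probability vector $X=(X_0,X_1,\ldots)$, where $X_{-1}:=0$. The $W_{k\ell}$ with $k>\ell$ are independent Brownian motions, and $W_{\ell k}:=-W_{k\ell}$. Throughout, $\alpha,\lambda,\gamma\in[0,\infty)$ and $N\in(0,\infty]$, with $1/\infty:=0$.

In population genetics, $X_k$ is the fraction of individuals with $k$ deleterious mutations in a population of size $N$. An individual acquires mutations at rate $\lambda$. Each mutation costs $\alpha$ in fitness and is compensated at rate $\gamma$.

The main theorem of \citet{PSW} says that \eqref{sde} is well posed for $N<\infty$ when $X(0)$ has an exponential moment. Theorem~\ref{T1} below contains this statement, including continuity of the paths in the exponentially weighted norm. Its proof, in Section~\ref{S4}, consists of one supermartingale, one telescoping sum and a routine compactness argument. The second theorem of \citet{PSW} solves \eqref{sde} for $N=\infty$. It is restated as Theorem~\ref{T2} and proved in Section~\ref{S5}.

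\section{History and background}\label{S2}

The ratchet goes back to \citet{Muller} and was formulated as a Markov chain by \citet{Haigh}. The diffusion \eqref{sde} with $\gamma=0$ was studied by \citet{EPW}, and compensatory mutations were added by \citet{PSW}.

The difficulty in \eqref{sde} is that selection is unbounded. Following \citet{ES}, who considered parent-independent mutation, \citet{PSW} start from the known well-posedness of the neutral case $\alpha=0$. They bound exponential moments, extend the martingale problem to unbounded test functions, and apply Girsanov's theorem once for existence and again, after localization, for uniqueness. A martingale representation theorem then leads back to \eqref{sde}. For $\gamma=0$, \citet[Theorem~3]{AP} carry out the change of measure assuming only a moment of order $2+\delta$. These are the closest earlier proofs, and they are the two quoted in the recent work of \citet{HPW}. In both, the exponent of the density contains the variance of the type distribution, and the neutral case is imported from the literature.

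We work instead with the equations for the moments of $X$. This is a classical route to uniqueness for Fleming--Viot processes without selection \citep{FV} or, in the form of duality, with bounded selection; see \citet{EK}. With selection, the equation for moments of order $n$ involves those of order $n+1$. Differential inequalities that link the distances between consecutive marginals in such a hierarchy are familiar from work on propagation of chaos, notably \citet{Lacker}. The step that we have not seen elsewhere is the summation \eqref{telescope}, in which the unbounded selection terms cancel and so need not be estimated.

The other ingredients are known. That selection and compensation push increasing functionals downwards was observed, for exponentials, in Lemma~4.5 of \citet{PSW}. For $\gamma=0$, our finite-type systems appear in \citet{MPV}. The device of identifying a limiting stochastic integral through its covariations can be found in \citet{HS}.

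\section{Results}\label{S3}

\subsection{Existence and uniqueness}

\begin{definition}[State spaces]
Let $\Sx$ be the set of probability vectors on $\Nz$. For $x\in\Sx$ write $\langle x,f\rangle:=\sum_k x_kf(k)$ and $\kappa(x):=\sum_k kx_k$. By a \emph{weight} we mean one of the functions $w(k)=e^{\xi k}$ with $\xi>0$, or $w(k)=(1+k)^p$ with $p\ge1$. The space
\[
\Sx_w:=\{x\in\Sx:\langle x,w\rangle<\infty\},\qquad r_w(x,y):=\sum_{k=0}^\infty w(k)|x_k-y_k|,
\]
is a complete separable metric space, on which $\kappa$ is finite and continuous.
\end{definition}

\begin{definition}[Weak solution]
A \emph{weak solution} of \eqref{sde} is an adapted $\Sx$-valued process $X$ with continuous coordinates, on a filtered probability space carrying Brownian motions $W_{k\ell}$ as above, such that the integrals in \eqref{sde} exist and \eqref{sde} holds. For $\alpha>0$, existence of the integrals entails $\kappa(X(t))<\infty$ for almost all $t$. For $\alpha=0$, the selection term is absent.
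\end{definition}

\begin{theorem}[Well-posedness]\label{T1}
Let $\alpha,\lambda,\gamma\in[0,\infty)$, $N\in(0,\infty]$, and $x\in\Sx$ with $\kappa(x)<\infty$. Then \eqref{sde} has a weak solution with $X(0)=x$, and all such solutions have the same law. If $x\in\Sx_w$ for a weight $w$, then almost surely $t\mapsto X(t)$ is a continuous path in $(\Sx_w,r_w)$.
\end{theorem}

The choice $w(k)=e^{\xi k}$ and $N<\infty$ gives Theorem~1 of \citet{PSW}.

\begin{remark}[Idea of the uniqueness proof]
Draw $n$ individuals from $X(t)$. In the equation for the law of their types, selection appears twice. Each of the $n$ individuals causes a loss at rate $\alpha$ times its own type, and a gain at rate $\alpha$ times the type of an additional, $(n+1)$st individual. By exchangeability, and after division by $n$, the gain at level $n$ has the same total mass as the loss at level $n+1$. This remains true for the absolute difference of two solutions, so these terms cancel when we sum over~$n$.
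\end{remark}

\begin{remark}[What is quoted]\label{quoted}
We use It\^o's formula, the standard martingale inequalities, L\'evy's characterization of Brownian motion, and the tightness criteria of Kolmogorov and Prokhorov. The only result on SDEs that we quote is Skorokhod's theorem: an SDE in $\mathbb R^d$ with bounded continuous coefficients has a weak solution from every starting point \citep[Theorem~5.4.22]{KS}.
\end{remark}

\subsection{The case $N=\infty$}

Without noise, \eqref{sde} reads $\dot x_k=b_k(x)$, $k\in\Nz$, where
\begin{equation}\label{drift}
b_k(x):=\alpha(\kappa(x)-k)x_k+\lambda(x_{k-1}-x_k)+\gamma\bigl((k+1)x_{k+1}-kx_k\bigr).
\end{equation}
Put $\rho:=\alpha+\gamma$, $q=q(t):=e^{-\rho t}$ and $u=u(t):=\int_0^te^{-\rho s}\,ds$.

\begin{theorem}[Explicit solution]\label{T2}
Let $x(0)\in\Sx_w$ for a weight $w$. The system $\dot x_k=b_k(x)$ has exactly one $\Sx$-valued solution starting in $x(0)$. It stays in $\Sx_w$ and equals
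\begin{equation}\label{explicit}
x_k(t)=\frac{\displaystyle\sum_{i=0}^\infty x_i(0)\sum_{j=0}^{i\wedge k}\binom ij(\gamma u)^{i-j}q^j\,\frac{(\lambda u)^{k-j}}{(k-j)!}}
{\displaystyle e^{\lambda u}\sum_{i=0}^\infty x_i(0)(\gamma u+q)^i}.
\end{equation}
If $\gamma>0$, or if $\alpha>0$ and $x_0(0)>0$, then $x(t)$ converges as $t\to\infty$ to the Poisson distribution with mean $\lambda/(\alpha+\gamma)$.
\end{theorem}

\begin{remark}[Comparison with the original formula]
For $\rho>0$ we have $\gamma u+q=\gamma/\rho+(\alpha/\rho)e^{-\rho t}$. In Theorem~2 of \citet{PSW} this expression is printed with a minus sign. That is a misprint, since the expression must equal $1$ at $t=0$. Otherwise \eqref{explicit} is their formula.
\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{S4}

For a weak solution we write $dX_k=b_k(X)\,dt+dM_k$. The noise terms $M_k$ are continuous square integrable martingales with covariations
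\begin{equation}\label{cov}
d[M_k,M_\ell]=\tfrac1N\bigl(1_{\{k=\ell\}}X_k-X_kX_\ell\bigr)\,dt.
\end{equation}
Note also that $|b_k|\le C_k(1+\kappa)$ for constants $C_k$.

\subsection{A supermartingale}

Let $\Pi_t$ be Poisson distributed with mean $\lambda t$, and set $P_tf(k):=\E[f(k+\Pi_t)]$. With a view to the existence proof, we allow in the next lemma that $\lambda(X_{k-1}-X_k)$ in \eqref{sde} is replaced by
\begin{equation}\label{rates}
\lambda_{k-1}X_{k-1}-\lambda_kX_k\qquad\text{with constants }\lambda_k\in[0,\lambda].
\end{equation}

\begin{lemma}[Comparison with pure mutation]\label{L1}
Let $X$ be a weak solution with $X(0)=x$, and let $f:\Nz\to[0,\infty)$ be nondecreasing. For $T\ge0$ and $c>0$,
\[
\E\langle X(T),f\rangle\le\langle x,P_Tf\rangle,\qquad
\Prob\Bigl[\sup_{t\le T}\langle X(t),f\rangle>c\Bigr]\le\frac{\langle x,P_Tf\rangle}{c}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $f$ is constant from some $j$ on. If $g$ is nondecreasing and constant from $j$ on, then $\langle X,g\rangle=g(j)+\sum_{k<j}(g(k)-g(j))X_k$ involves finitely many coordinates. Its drift is
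\begin{align*}
&-\frac\alpha2\sum_{k,\ell}(k-\ell)\bigl(g(k)-g(\ell)\bigr)X_kX_\ell
-\gamma\sum_{k\ge1}k\bigl(g(k)-g(k-1)\bigr)X_k\\
&\qquad+\sum_k\lambda_k\bigl(g(k+1)-g(k)\bigr)X_k
\;\le\;\lambda\langle X,g(\cdot+1)-g\rangle .
\end{align*}
This applies to $g_t:=P_{T-t}f$, which satisfies $\partial_tg_t=-\lambda(g_t(\cdot+1)-g_t)$. Hence $\langle X(t),g_t\rangle$, $t\le T$, is a nonnegative supermartingale. It starts in $\langle x,P_Tf\rangle$ and dominates $\langle X(t),f\rangle$. Both claims follow, the second by the maximal inequality.
\end{proof}

Taking $f(k)=k$ gives
\begin{equation}\label{mean}
\E[\kappa(X(t))]\le\kappa(x)+\lambda t .
\end{equation}
Next let $x\in\Sx_w$, and let $K$ have law $x$ and be independent of $\Pi_T$. Since $w(k+\ell)\le w(k)w(\ell)$, the variable $w(K+\Pi_T)$ is integrable. Taking $f(k)=w(k)1_{\{k\ge j\}}$ gives
\begin{equation}\label{tail}
\Prob\Bigl[\sup_{t\le T}\sum_{k\ge j}w(k)X_k(t)>c\Bigr]
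\le\frac1c\,\E\bigl[w(K+\Pi_T);\,K+\Pi_T\ge j\bigr]\xrightarrow{j\to\infty}0 .
\end{equation}

\begin{corollary}[Continuity of paths]\label{C1}
A weak solution starting in $x\in\Sx_w$ almost surely has continuous paths in $(\Sx_w,r_w)$.
\end{corollary}

\begin{proof}
The supremum in \eqref{tail} decreases in $j$, so it tends to $0$ almost surely. Thus $X$ is the locally uniform limit, in the weighted norm, of the continuous paths $(X_0,\ldots,X_{j-1},0,0,\ldots)$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}[Uniqueness in law]\label{P1}
Two weak solutions $X$ and $Y$ of \eqref{sde} that start in the same $x$, with $\kappa(x)<\infty$, have the same law.
\end{proposition}

\begin{proof}
Suppose that $(X(t_1),\ldots,X(t_r))$ and $(Y(t_1),\ldots,Y(t_r))$ have the same law, where $0=t_1<\cdots<t_r$. This holds for $r=1$. By induction it suffices to show that any further time $t>t_r$ can be added.

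\medskip\noindent\emph{Step 1: The moment equations.}
Fix a measurable $\Phi:\Sx^r\to[0,1]$. For $t\ge t_r$, $n\ge0$ and $\bk=(k_1,\ldots,k_n)\in\Nz^n$ set
\[
\mu_n(t,\bk):=\E\bigl[\Phi(X(t_1),\ldots,X(t_r))\,X_{k_1}(t)\cdots X_{k_n}(t)\bigr].
\]
Apply It\^o's formula to the product, using \eqref{drift} and \eqref{cov}. The drift is integrable by \eqref{mean}, and the stochastic integrals have bounded integrands. So $\mu_n(\cdot,\bk)$ is absolutely continuous and, for almost all $t$,
\begin{equation}\label{hier}
\begin{aligned}
\partial_t\mu_n(\bk)={}&\alpha\sum_{i=1}^n\Bigl(\sum_{\ell=0}^\infty\ell\,\mu_{n+1}(\bk,\ell)-k_i\,\mu_n(\bk)\Bigr)\\
&+\sum_{i=1}^n\Bigl(\lambda\mu_n(\bk-\be_i)+\gamma(k_i+1)\mu_n(\bk+\be_i)-(\lambda+\gamma k_i)\mu_n(\bk)\Bigr)\\
&+\frac1N\sum_{1\le i<j\le n}\Bigl(1_{\{k_i=k_j\}}\,\mu_{n-1}(\bk^{(j)})-\mu_n(\bk)\Bigr).
\end{aligned}
\end{equation}
Here $\be_i$ is the $i$th unit vector, $\bk^{(j)}$ is $\bk$ with its $j$th entry deleted, and $\mu_n(\bk-\be_i):=0$ if $k_i=0$.

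Define $\nu_n$ from $Y$ in the same way. The differences $\Delta_n:=\mu_n-\nu_n$ solve the linear system \eqref{hier} and vanish at time $t_r$. Put
\[
d_n(t):=\sum_{\bk\in\Nz^n}|\Delta_n(t,\bk)|,\qquad
a_n(t):=\sum_{\bk\in\Nz^n}k_i\,|\Delta_n(t,\bk)|\quad(1\le i\le n).
\]
As $\Delta_n$ is symmetric in $\bk$, the number $a_n$ does not depend on $i$. From $\Delta_{n-1}(\cdot)=\sum_\ell\Delta_n(\cdot,\ell)$ and from \eqref{mean} we get, for all $n\ge1$,
\begin{equation}\label{apriori}
d_{n-1}(t)\le d_n(t)\le2,\qquad 0\le a_n(t)\le2(\kappa(x)+\lambda t).
\end{equation}

\medskip\noindent\emph{Step 2: The telescoping sum.}
Almost everywhere, $\partial_t|\Delta_n(\bk)|=\operatorname{sgn}(\Delta_n(\bk))\,\partial_t\Delta_n(\bk)$. In \eqref{hier}, every term with a minus sign is a multiple of $\mu_n(\bk)$ itself, and all other coefficients are nonnegative. Therefore the functions $|\Delta_n|$ satisfy \eqref{hier} with ``$\le$'' in place of ``$=$''.

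Integrate this inequality over $[t_r,t]$ and sum over $\bk$. By \eqref{apriori}, each term is absolutely summable and integrable. The three lines of \eqref{hier} sum, respectively, to
\[
\alpha n(a_{n+1}-a_n),\qquad
n(\lambda d_n+\gamma a_n-\lambda d_n-\gamma a_n)=0,\qquad
\frac1N\binom n2(d_{n-1}-d_n)\le0 .
\]
Hence $d_n(t)\le\alpha n\int_{t_r}^t(a_{n+1}(s)-a_n(s))\,ds$. Dividing by $n$ and summing, we obtain for every $m$
\begin{equation}\label{telescope}
\sum_{n=1}^m\frac{d_n(t)}n\;\le\;\alpha\int_{t_r}^t\bigl(a_{m+1}(s)-a_1(s)\bigr)\,ds\;\le\;2\alpha t\,(\kappa(x)+\lambda t).
\end{equation}
The bound does not depend on $m$. Since $d_n(t)$ is nondecreasing in $n$ and the harmonic series diverges, $d_n(t)=0$ for all $n$.

Thus $\mu_n(t)=\nu_n(t)$ for all $n$ and all $\Phi$. A finite measure on $[0,1]^{\Nz}$ is determined by its mixed moments, by the Stone--Weierstrass theorem. So $X$ and $Y$ have the same joint law at the times $t_1,\ldots,t_r,t$.
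\end{proof}

\subsection{Existence}

\begin{proposition}[Existence]\label{P2}
If $\kappa(x)<\infty$, then \eqref{sde} has a weak solution starting in $x$.
\end{proposition}

\begin{proof}
Let $w(k)=1+k$, and let $K$ have law $x$.

\medskip\noindent\emph{Step 1: Finitely many types.}
Fix $m\ge1$. Consider \eqref{sde} for $X_0,\ldots,X_m$, with $X_k:=0$ for $k>m$ and with the rates $\lambda_k:=\lambda1_{\{k<m\}}$ in \eqref{rates}. Start in the law $x^m$ of $K\wedge m$. On the right-hand side, replace each coordinate $X_\ell$ by $(X_\ell\vee0)\wedge1$. The coefficients are then bounded and continuous on $\mathbb R^{m+1}$, so a weak solution exists by Remark~\ref{quoted}.

The right-hand sides add up to zero, whence $\sum_kX_k=1$. While $X_k<0$, its noise coefficients vanish and its drift is nonnegative. By It\^o's formula $(X_k^-)^3$ is nonincreasing, and so it stays at $0$. The solution therefore lies in $\Sx$, and the replacement has no effect.

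Call this solution $X^m$, and complete its driving noise by independent Brownian motions to a full family $W^m=(W^m_{k\ell})_{k>\ell}$. Lemma~\ref{L1} applies to $X^m$. For $k<m$, the $k$th equation and its initial value $x_k$ are exactly those of \eqref{sde}.

\medskip\noindent\emph{Step 2: Tightness.}
For nondecreasing $f$ we have $\langle x^m,P_Tf\rangle\le\langle x,P_Tf\rangle$. So the bound \eqref{tail} holds for all $X^m$ with the same right-hand side, and by Lemma~\ref{L1} the variables $\sup_{t\le T}\kappa(X^m(t))$ are tight. As $|b_k|\le C_k(1+\kappa)$, the drift parts of $X_k^m$, $m>k$, are Lipschitz on $[0,T]$ with tight constants. By \eqref{cov} and the Burkholder--Davis--Gundy inequality, the martingale parts satisfy
\begin{equation}\label{fourth}
\E\bigl[(M^m_k(t)-M^m_k(s))^4\bigr]\le C(t-s)^2
\end{equation}
with $C$ independent of $m$. Hence $(X^m_k)_m$ is tight in $\mathcal C([0,T],\mathbb R)$ for each $k$.

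A set of paths in $\mathcal C([0,T],\Sx_w)$ is totally bounded if each coordinate ranges over a compact set of functions and the weighted tails tend to zero uniformly. Together with \eqref{tail}, this shows that $(X^m)_m$ is tight in $\mathcal C([0,\infty),\Sx_w)$. Along a subsequence, $(X^m,W^m)$ thus converges in law to some $(X,W)$, where the Brownian families carry the product topology. Clearly $X(0)=x$.

\medskip\noindent\emph{Step 3: The limit solves \eqref{sde}.}
Define $M_k(t):=X_k(t)-x_k-\int_0^tb_k(X(s))\,ds$. For $i>j$, $i'>j'$ and $\ell\ne k$, consider the processes
\begin{gather*}
W_{ij},\qquad W_{ij}W_{i'j'}-1_{\{(i,j)=(i',j')\}}\,t,\qquad M_k,\\
M_k^2-\int_0^t\tfrac1NX_k(1-X_k)\,ds,\qquad M_kW_{k\ell}-\int_0^t\sqrt{\tfrac1NX_kX_\ell}\,ds .
\end{gather*}
They are continuous functionals of $(X,W)$, because $b_k$ is continuous on $\Sx_w$. Evaluated at $(X^m,W^m)$ with $m>k$, they are martingales. At each fixed time they are bounded in $L^2$ uniformly in $m$, by \eqref{fourth}. So they are martingales in the limit as well, for the filtration generated by $(X,W)$.

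By L\'evy's characterization, the $W_{ij}$ are independent Brownian motions for this filtration. For $I_k:=\sum_{\ell\ne k}\int_0^\cdot\sqrt{X_kX_\ell/N}\,dW_{k\ell}$ we then have
\[
[M_k,M_k]=[M_k,I_k]=[I_k,I_k]=\int_0^\cdot\tfrac1NX_k(1-X_k)\,ds .
\]
Thus $M_k-I_k$ has zero quadratic variation, and $M_k=I_k$. This is \eqref{sde}.
\end{proof}

Propositions~\ref{P1} and~\ref{P2} and Corollary~\ref{C1} together prove Theorem~\ref{T1}.\qed

\section{Proof of Theorem~\ref{T2}}\label{S5}

Theorem~\ref{T1} with $N=\infty$ gives uniqueness and shows that the solution stays in $\Sx_w$. It remains to verify \eqref{explicit} and to find the limit.

Let $g(z):=\sum_ix_i(0)z^i$. Since $\kappa(x(0))<\infty$, this function is continuously differentiable on the closed unit disc. We have $0<\gamma u+q\le\rho u+q=1$, so for $|z|\le1$ we may put
\[
F(t,z):=g(\gamma u+qz)\,e^{\lambda uz},\qquad H(t,z):=\frac{F(t,z)}{F(t,1)} .
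\]
Expansion in $z$ shows that $H(t,\cdot)$ is the generating function of the vector $x(t)$ defined by \eqref{explicit}. In particular $x(t)\in\Sx$ and $\partial_zH(t,1)=\kappa(x(t))$. Also $H(0,\cdot)=g$.

From $\dot u=q$, $\dot q=-\rho q$ and $\rho u+q=1$ we find
\[
\partial_tF=(\gamma-\rho z)\,\partial_zF+\lambda(z-\gamma u)F .
\]
At $z=1$ this gives $\partial_t\log F(t,1)=-\alpha\kappa(x(t))+\lambda(1-\gamma u)$. Consequently
\[
\partial_tH=(\gamma-\rho z)\,\partial_zH+\lambda(z-1)H+\alpha\kappa(x(t))H .
\]
Comparing the coefficients of $z^k$, by Cauchy's formula on $|z|=1/2$, yields $\dot x_k=b_k(x)$.

Under either hypothesis of the last assertion, $\rho>0$ and $g(\gamma/\rho)>0$. As $t\to\infty$ we have $q\to0$ and $u\to1/\rho$, so that for $z\in[0,1]$
\[
H(t,z)=\frac{g(\gamma u+qz)}{g(\gamma u+q)}\,e^{\lambda u(z-1)}\longrightarrow e^{(\lambda/\rho)(z-1)} .
\]
The continuity theorem for generating functions completes the proof.\qed

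\end{document}
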